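# Timing the Attack of the Clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first-reaction time (FRT) of diffusing particles that clone themselves on a catalytic surface while searching for a partially reactive target. Its behavior at large catalytic rate $q_c$ was left open by Grebenkov, even for an interval. We determine it for smooth bounded domains in any dimension. For a start on the catalyst, the FRT concentrates at $\ell/(Dq_c)$, where $D$ is the diffusivity. The effective length $\ell$ obeys a Fermat-type principle and lies between one half of the geodesic distance to the target and the whole of it. The mean FRT is strictly larger: rare excursions of the very first particle add a second term of the same order, which we identify. For an interval of length $L$, an exact identity also yields the logarithmic corrections. With a perfect target, the mean is $3L/(2Dq_c)+2\ln(q_cL)/(\pi Dq_c^2)+O(q_c^{-2})$.

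## I. Introduction

Many chemical and biological events are triggered by the fastest of several diffusing searchers. With a fixed number $N$ of Brownian searchers released from one point, the gain is modest, because the fastest first-passage time eventually decreases only as $1/\ln N$ [1,2]. The situation changes when the searchers replicate. Building on a model of surface autocatalysis [3,4], Grebenkov [5] considered particles that split in two at rate $q_c$ on a catalytic region $\Gamma_c$ and react at rate $q_a$ on a target $\Gamma_a$. He derived nonlinear equations for the survival probability and bounded the mean first-reaction time (MFRT) by two single-particle quantities, $T_a\le T\le T_0$.

These bounds do not determine the order of $T$ at large $q_c$. For a start on the catalyst, the lower one vanishes while the upper one is constant. Numerical results for an interval suggested that $T\propto1/q_c$, and the precise asymptotics were posed as an open problem [5]. A later study treats a well-mixed model without spatial structure [6].

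Two lines of work bear on this problem. For a point catalyst on the line, Bocharov and Harris found the speed of the extreme particle, $Dq_c$ in the present units, and its limiting distribution [7,8]; see Ref. [9] for localized catalysts in higher dimensions. For reaction-diffusion fronts, Freidlin developed a large-deviation method and also applied it to nonlinear boundary conditions [10]. The rule that growth must exceed the cost of motion all along a path comes from this theory and its extensions [10–12]. It has been used for obstacles on the line [13], and related methods describe fronts near roads [14,15]. We use this rule and claim no novelty for it, or for propagation speeds near a flat catalyst.

In this paper, we solve the open problem. We first reduce the typical FRT to a purely geometric formula, which we prove for curved catalysts with edges. We then show that front propagation does not give the MFRT, and we compute the missing term. Finally, we obtain the next order for the interval.

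Section II presents the general theory and some explicit geometries. Section III is devoted to the interval, and Sec. IV discusses the results and their limitations. The proof of the first main result is given in the Appendices.

## II. Theory

Let $\Omega\subset\mathbb R^d$ be a bounded domain with a $C^\infty$ boundary and outward normal $n$. The regions $\Gamma_c$ and $\Gamma_a$ are disjoint, nonempty, relatively open subsets of $\partial\Omega$. The edge of $\Gamma_c$ is either empty or smooth, with $\Gamma_c$ on one side of it. We fix $q_a\in(0,\infty]$ and write $q=q_c$. Results are stated for any $D$, whereas derivations use $D=1$. The letters $c,C$ denote positive constants independent of $q$.

Each particle performs reflected Brownian motion,
$$
X_t=x_0+W_t-\int_0^t n(X_s)\,d\Lambda_s,\qquad A_t=\int_0^t \mathbb 1_{\Gamma_c}(X_s)\,d\Lambda_s, \tag{1}
$$
where $W$ has variance $2Dt$ per coordinate and $\Lambda$ is the boundary local time. It splits at rate $q$ with respect to $A$, and reacts at rate $q_a$ with respect to its local time on $\Gamma_a$. We let particles continue to move and split after a reaction, which does not alter the FRT $\mathcal T$.

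Following Ref. [5], we set $S(t|x_0)=\mathbb P_{x_0}\{\mathcal T>t\}$, $T=\int_0^\infty S\,dt$ and $T^{(2)}=\int_0^\infty S^2dt$. Let $\tau_c$ and $\tau_a$ be the splitting and reaction times of the first particle. The time $\zeta=\min\{\tau_c,\tau_a\}$ has survival probability $S_a$ and mean $T_a$. The MFRT without cloning, $T_0$, is a bounded function. One has $T_a\le T\le T_0$ and [5]
$$
T(x_0)=T_a(x_0)+\mathbb E_{x_0}\{T^{(2)}(X_\zeta);\ \tau_c<\tau_a\}. \tag{2}
$$

### A. Typical first-reaction time

Let $\gamma$ be a rectifiable curve in $\bar\Omega$, parametrized by its arc length $l$. Set $\chi(l)=1$ if $\gamma(l)\in\bar\Gamma_c$, and $\chi(l)=0$ otherwise. We define
$$
\mathcal F[\gamma]=\sup_\theta\int_\gamma \cos\theta\,\bigl(\chi\sin\theta+1-\chi\bigr)\,dl,\qquad
\ell(x_0)=\inf_\gamma\mathcal F[\gamma]. \tag{3}
$$
The supremum is over *nondecreasing* functions $\theta(l)\in[0,\pi/4]$, and the infimum is over curves from $x_0$ to $\bar\Gamma_a$. We call $\ell$ the effective length.

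The integrand never exceeds 1, and it is at least $1/2$ when $\theta=\pi/4$. In terms of the geodesic distance in $\bar\Omega$, this gives
$$
\tfrac12\,\mathrm{dist}(x_0,\Gamma_a)\le\ell(x_0)\le\mathrm{dist}(x_0,\Gamma_a). \tag{4}
$$
Prepending a geodesic to a curve also gives $|\ell(x)-\ell(y)|\le\mathrm{dist}(x,y)$, so $\ell$ is continuous.

Our **first main result** is that, for every $\delta>0$,
$$
\lim_{q\to\infty}\ \sup_{x_0\in\bar\Gamma_c}\mathbb P_{x_0}\bigl\{|Dq\,\mathcal T-\ell(x_0)|>\delta\bigr\}=0. \tag{5}
$$
In particular, the typical FRT is independent of $q_a$ to leading order.

The mechanism is as follows. Measure time in units of $1/(Dq)$. The mean number of lineages that follow a path $g$ up to time $s$ is then roughly $e^{q\mathcal E(s)}$, with the balance
$$
\mathcal E(s)=\int_0^s\Bigl(\mathbb 1_{\bar\Gamma_c}(g)-\tfrac14|\dot g|^2\Bigr)ds'. \tag{6}
$$
Such lineages are actually present only if $\mathcal E$ never becomes negative. The shortest travel time along $\gamma$ under this constraint is $\mathcal F[\gamma]$. Appendices A–C turn this argument into a proof of Eq. (5).

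### B. Mean first-reaction time

Let $H$ be the first hitting time of $\bar\Gamma_c$, and let $v_0(x_0)=\mathbb E_{x_0}\min\{H,\tau_a\}$. This is the conventional MFRT when the catalyst is replaced by a perfect sink. It solves $D\Delta v_0=-1$, vanishes on $\Gamma_c$, and is smooth up to $\Gamma_c$ away from the edge. Hopf's lemma gives $\partial_nv_0<0$ there.

Our **second main result** is that, uniformly for $x_0$ in compact subsets of $\Gamma_c$,
$$
\lim_{q\to\infty}q\,T(x_0)=\frac{\ell(x_0)}{D}+|\partial_nv_0(x_0)|,\qquad
\lim_{q\to\infty}q\,T_a(x_0)=|\partial_nv_0(x_0)|. \tag{7}
$$
The second limit was obtained formally in Ref. [5].

The mean thus exceeds the typical value by a term of the same order. With probability of order $1/q$, the first particle escapes into the bulk before it splits, and this causes a delay of order one. Once two particles exist, both must escape to cause such a delay, and that contribution is negligible. We prove Eq. (7) in four steps.

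*(i) A comparison.* Suppose that $1-S(t_1|y)\ge\beta$ for all $y\in\bar\Gamma_c$. Follow a single line of descent. It sheds independent side families at rate $q\,dA$, and each of them reacts within time $t_1$ of its birth with probability at least $\beta$. Therefore
$$
S(t_1+t|y)\le S_a^{[\beta q]}(t|y), \tag{8}
$$
where the superscript means that $q$ is replaced by $\beta q$.

*(ii) Localization of the first splitting.* Let $y$ range over a compact subset of $\Gamma_c$. Choose $r>0$ such that $\partial\Omega\cap B(y,2r)\subset\Gamma_c$ for all these $y$. Let $\sigma$ be the exit time from the ball $B(y,r)$, and set $\kappa=\min\{\sigma,\zeta\}$. Before $\sigma$, the only possible event is a splitting, which occurs at rate $q\,d\Lambda$. For bounded $f$, one thus has
$$
q\,\mathbb E_y\int_0^\kappa f(X)\,d\Lambda=\mathbb E_y\{f(X_\zeta);\ \zeta<\sigma\}. \tag{9}
$$
In particular, $\mathbb E_y\Lambda_\kappa\le1/q$.

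Let $2r_0$ be a radius for the uniform exterior ball condition, and set $y^*=y+r_0n(y)$. Then $|z-y^*|^2\ge r_0^2+|z-y|^2/2$ for $z\in\bar\Omega$. The function $f(z)=r_0^{-d}-|z-y^*|^{-d}$ therefore satisfies $f(y)=0$, $f(z)\ge c|z-y|^2$, $\Delta f\le-c$ and $|\nabla f|\le C$. Itô's formula yields
$$
\mathbb E_y\kappa+\mathbb E_y|X_\kappa-y|^2\le C/q,\qquad \mathbb P_y\{\sigma<\zeta\}\le C/q. \tag{10}
$$

*(iii) The first term in Eq. (2).* The strong Markov property gives
$$
T_a(y)=\mathbb E_y\kappa+\mathbb E_y\{T_a(X_\sigma);\ \sigma<\zeta\}.
$$
Itô's formula for $v_0$, combined with Eq. (9), gives
$$
\mathbb E_y\kappa+\mathbb E_y\{v_0(X_\sigma);\ \sigma<\zeta\}=q^{-1}\,\mathbb E_y\{|\partial_nv_0(X_\zeta)|;\ \zeta<\sigma\}.
$$
Stopping at $H$ shows that $0\le T_a-v_0\le\sup_{\bar\Gamma_c}T_a$ throughout $\bar\Omega$. This supremum tends to zero, because Eq. (A3) bounds it by $K/q^2+\eta\sup T_0$ for any $\eta>0$. By Eq. (10), the left-hand side of the last display is thus $T_a(y)+o(1/q)$, and its right-hand side is $(|\partial_nv_0(y)|+o(1))/q$. This proves the second limit in Eq. (7).

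*(iv) The second term in Eq. (2).* Set $t_1=(1+\max\ell)/q$. By Eq. (5), $\eta_q=\sup_{\bar\Gamma_c}S(t_1|\cdot)\to0$, so that
$$
\sup_{\bar\Gamma_c}T^{(2)}\le t_1+\eta_q\sup T_0\to0. \tag{11}
$$
Equation (8) with $\beta=1/2$ and step (iii) give $T(y)\le t_1+T_a^{[q/2]}(y)\le C/q$ on compact subsets of $\Gamma_c$. Since $S$ decreases in time, every $t$ satisfies
$$
t\,S^2(t|y)\le T^{(2)}(y)\le t+S(t|y)\,T(y).
$$
Take $t=(\ell(y)-\delta)_+/q$ on the left and $t=(\ell(y)+\delta)/q$ on the right. Equation (5) then shows that $qT^{(2)}\to\ell$ uniformly on compact subsets of $\Gamma_c$.

In Eq. (2), the event $\sigma<\zeta$ contributes $o(1/q)$ by Eqs. (10) and (11). On its complement, $X_\zeta$ stays in a compact subset of $\Gamma_c$ and tends to $y$ in probability. The second term of Eq. (2) is therefore $(\ell(y)+o(1))/q$, which completes the proof of Eq. (7).

If $\Gamma_c$ has no edge, it is a union of components of $\partial\Omega$, and Eq. (7) is uniform on all of it. Stopping at $H$ then extends the result to any starting point:
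$$
T(x_0)=v_0(x_0)+\frac1q\,\mathbb E_{x_0}\Bigl\{\frac{\ell(X_H)}{D}+|\partial_nv_0(X_H)|;\ H<\tau_a\Bigr\}+o(1/q), \tag{12}
$$
uniformly in $\bar\Omega$. The coefficient of $1/q$ is the harmonic function with boundary values $\ell/D+|\partial_nv_0|$ on $\Gamma_c$ and the usual Robin and Neumann conditions elsewhere.

### C. Explicit effective lengths

*Concentric boundaries.* Suppose the catalyst and the target are concentric spheres a distance $L$ apart. The choice $\theta=0$ gives $\ell\ge L$, so $\ell=L$ by Eq. (4). For instance, take $d=3$, an inner catalyst of radius $R$, and a perfect outer target. Then
$$
v_0=\frac{(r-R)(R+L-r)(r+2R+L)}{6Dr},
$$
and Eq. (7) gives $DqT\to 3L/2+L^2/(6R)$ for a start on the catalyst.

*A flat catalyst.* Let $\Omega\subset\{z_d>0\}$ be convex, with $\Gamma_c$ in the plane $z_d=0$. Consider a curve that ends at height $Y$ and at horizontal distance $Z$ from $x_0\in\bar\Gamma_c$, in the direction $e$. For constant $\theta$, the function $\cos\theta\,(e\cdot z\sin\theta+z_d\cos\theta)$ grows along the curve no faster than the integrand in Eq. (3). Choosing $\tan2\theta=Z/Y$ gives $\mathcal F\ge(Y+\sqrt{Z^2+Y^2})/2$.

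Conversely, consider a catalytic leg of length $a$ followed by a free leg of length $b$. The integrand increases with $\theta$ on the first leg and decreases on the second, so a constant $\theta$ is optimal:
$$
\mathcal F=\Phi(a,b):=\max_{0\le\theta\le\pi/4}\cos\theta\,(a\sin\theta+b). \tag{13}
$$
The maximum is attained when $a\cos2\theta=b\sin\theta$. The lengths $a=Z-Y\tan\theta$ and $b=Y/\cos\theta$ satisfy this condition and attain the lower bound. Hence
$$
\ell(x_0)=\min_{z\in\bar\Gamma_a}\frac{|z-x_0|+z_d}{2}, \tag{14}
$$
provided that $\bar\Gamma_c$ contains the segment from $x_0$ to the projection of a minimizer. The front is a paraboloid with its focus at $x_0$. The cases $Y=0$ and $Z=0$ show that both constants in Eq. (4) are optimal.

*An interrupted catalyst.* In the same geometry, let $x_0=0$ lie on the edge of a first patch, and let there be no catalyst in $0<z_1<b$. A second patch covers the segment $b<z_1<a+b$ of the first axis. The target lies in $z_1>a+b$ and touches the end of this segment.

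On any curve, take $\theta=0$ until it reaches $z_1=b$, and $\theta=\pi/4$ afterwards. This gives $\ell\ge b+a/2$, and the straight curve attains this value. A constant $\theta$ would give only $\Phi(a,b)<b+a/2$ on that curve. The dependence of $\theta$ on $l$ is thus essential: clones produced after the gap cannot help to cross it.

## III. Example of an interval

Let $\Omega=(0,L)$, $\Gamma_c=\{0\}$ and $\Gamma_a=\{L\}$. Here $\ell(0)=L$, and [5]
$$
T_a(0)=\frac{L(2+q_aL)}{2D(q+q_a+qq_aL)}.
$$
Our **third main result** refines Eq. (7) to
$$
T(0)=\frac{L}{Dq}\,\frac{4+3q_aL}{2+2q_aL}+\frac1{Dq^2}\Bigl[\ln\Bigl(1+\frac q{q_a}\Bigr)+\frac2\pi\ln(qL)+O(1)\Bigr]. \tag{15}
$$
In the derivation, we set $L=1$ and start the particle at $0$.

### A. An exact identity

Write $u=1-S$. The dual representation of Ref. [5] reads
$$
u=u_0+q\,P_0*(u-u^2). \tag{16}
$$
Here $u_0$ is the distribution function of the FRT $\tau_0$ without cloning, $P_0(t)$ is the corresponding propagator from $0$ to $0$, and $*$ denotes time convolution.

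The square $u^2$ is the distribution function of $\max\{\mathcal T_1,\mathcal T_2\}$, where $\mathcal T_1,\mathcal T_2$ are independent copies of $\mathcal T$. Let $\phi_0(p)$, $\phi_1(p)$ and $\phi_2(p)$ be the means of $e^{-p\tau_0}$, $e^{-p\mathcal T}$ and $e^{-p\max\{\mathcal T_1,\mathcal T_2\}}$. Equation (16) becomes
$$
\phi_1=\phi_0+qk\,(\phi_1-\phi_2), \tag{17}
$$
where, with $\alpha=\sqrt p$,
$$
k(p)=\tilde P_0(p)=\frac{\alpha\cosh\alpha+q_a\sinh\alpha}{\alpha(\alpha\sinh\alpha+q_a\cosh\alpha)},\qquad
\phi_0(p)=\frac{q_a}{q_a\cosh\alpha+\alpha\sinh\alpha}.
$$

The function $k$ decreases from $1+1/q_a$ to $0$. For every supercritical rate, $q>q_a/(1+q_a)$, there is thus a unique $p_0>0$ with $qk(p_0)=1$. At this point $\phi_1$ drops out of Eq. (17), which leaves the exact identity
$$
\mathbb E\,e^{-p_0\max\{\mathcal T_1,\mathcal T_2\}}=\mathbb E\,e^{-p_0\tau_0}=:e^{-p_0t_*}. \tag{18}
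$$
Exact relations of a similar kind have been used to locate Fisher-KPP fronts [16].

Since $k=\alpha^{-1}(1+O(e^{-2\alpha}))$, we have at large $q$
$$
p_0=q^2\bigl(1+O(e^{-2q})\bigr),\qquad
t_*=\frac1q+\frac1{q^2}\ln\frac{1+q/q_a}{2}+O(e^{-q}). \tag{19}
$$

### B. Survival probability

Set $\xi=p_0(t-t_*)$ and $U(\xi)=u(t)$, with $u=0$ at negative times.

*Left tail.* At $p=3p_0/4$, one has $qk(p)\to2/\sqrt3>1$, so Eq. (17) gives $\phi_1(p)\le C\phi_2(p)$. Jensen's inequality gives $\phi_2(p)\le\phi_2(p_0)^{3/4}=e^{-pt_*}$. Since $u(t)\le e^{pt}\phi_1(p)$, we obtain
$$
U(\xi)\le Ce^{3\xi/4}. \tag{20}
$$

*Center.* Equation (18) states that $\int e^{-\xi}U^2d\xi=1$. By Eq. (20), the range $\xi<-K$ contributes at most $1/4$ for a sufficiently large constant $K$. The range $\xi>2$ contributes at most $e^{-2}<1/4$. As $U$ is increasing, it follows that
$$
U(2)\ge(e^{-K}/2)^{1/2}. \tag{21}
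$$

*Right tail.* A particle that is killed at $0$ with rate $q'$ reaches the point 1 with probability $1/(1+q')$. Until it does so, it can be coupled with the same particle on the half-line, whose survival probability is $\mathrm{erfcx}(q'\sqrt t)$. Hence
$$
\bigl|S_a^{[q']}(t)-\mathrm{erfcx}(q'\sqrt t)\bigr|\le 1/q'. \tag{22}
$$
We recall that $\mathrm{erfcx}(z)=e^{z^2}\mathrm{erfc}(z)=(\sqrt\pi z)^{-1}(1+O(z^{-2}))$ at large $z$.

Equations (8), (21) and (22) give $1-U(\xi)\le C\xi^{-1/2}$ for $1\le\xi\le p_0$. For $\xi$ larger than a constant, we may therefore apply Eq. (8) again, now with $t_1=t_*+\xi^{3/4}/p_0$ and $\beta=1-C\xi^{-3/8}\ge1/2$. This yields
$$
1-U(\xi)\le\mathrm{erfcx}\Bigl(\beta q\sqrt{(\xi-\xi^{3/4})/p_0}\Bigr)+\frac2q.
$$

For a lower bound, require the first particle to split later than $(\xi+\xi^{3/4})/p_0$, without reacting first. Require also that neither daughter family reacts within time $t_*-\xi^{3/4}/p_0$ of its birth. Using Eq. (22) and $\mathbb P\{\tau_a<\tau_c\}\le1/q$, we get
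$$
1-U(\xi)\ge\Bigl[\mathrm{erfcx}\Bigl(q\sqrt{(\xi+\xi^{3/4})/p_0}\Bigr)-\frac2q\Bigr]\bigl[1-U(-\xi^{3/4})\bigr]^2.
$$
Together with Eq. (20), the two bounds prove that
$$
1-U(\xi)=\frac{1+O(\xi^{-1/4})}{\sqrt{\pi\xi}}+O(1/q)\qquad(1\le\xi\le p_0). \tag{23}
$$
The FRT is thus located at $t_*$, with fluctuations of order $q^{-2}$ and a heavy right tail.

### C. Mean FRT

We split the integral $p_0T^{(2)}(0)=\int_{-p_0t_*}^\infty(1-U)^2d\xi$ into three ranges.

- The range $\xi<1$ gives $p_0t_*+O(1)$, by Eq. (20).
- The range $1\le\xi\le p_0$ gives $\pi^{-1}\ln p_0+O(1)$, by Eq. (23).
- The range $\xi>p_0$ gives at most $(1-U(p_0))\,p_0T(0)=O(1)$, by Eqs. (7) and (23).

Consequently,
$$
T^{(2)}(0)=t_*+\frac{2\ln q}{\pi q^2}+O(q^{-2}).
$$
Equation (2) reads $T(0)=T_a(0)+(1-O(1/q))\,T^{(2)}(0)$. Substituting Eq. (19) and restoring the units proves Eq. (15).

For a perfect target, the mean is asymptotically $3/2$ times the typical FRT. More generally,
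$$
\lim_{q\to\infty}\frac{T(0)}{T_a(0)}=\frac{4+3q_aL}{2+q_aL}\in(2,3]. \tag{24}
$$
The ratios reported in Ref. [5] at $qL=10$, about 2.5–2.8, lie in this range. Equation (15) shows that the limit is approached slowly, with a relative correction of order $\ln q/q$.

## IV. Discussion and conclusion

We have replaced the bounds $T_a\le T\le T_0$ by exact asymptotics at high catalytic rate. For a start on the catalyst, the $1/q_c$ law suggested for the interval holds in every smooth bounded domain, and its coefficient is a sum of two terms. The first is the effective length, which describes the collective advance of the clones and depends only on the geometry. The second is determined by a linear single-particle problem and accounts for rare escapes before the first splitting. The reactivity of the target enters the leading order only through this second term.

This distinction matters for simulations. The second term comes from a fraction of order $1/q_c$ of the realizations. A sample too small to contain them will estimate the typical time and miss a finite part of the mean, one third of it for an interval with a perfect target.

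Several questions remain open. In a general domain we have no rate of convergence, and we proved the extension (12) to bulk starting points only for catalysts without edges. The bounded term in Eq. (15) is not identified. Finally, the target was kept fixed. The first logarithm in Eq. (15) suggests that a reactivity exponentially small in $q_c$ would change the leading order, and the same may be true for exponentially small targets.

## Appendix A: Basic estimates

We use four known facts.

1. *Reflection map* [17,18]. For any $x_0\in\bar\Omega$ and any continuous driving path $w$ in place of $W$, Eq. (1) has a unique solution $(X,\Lambda)$. On bounded time intervals, it depends continuously on $(x_0,w)$ in the uniform norm, and it is absolutely continuous if $w$ is. It follows that the local time on an open subset of $\partial\Omega$ is lower semicontinuous in $(x_0,w)$. On a closed subset it is upper semicontinuous.

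2. *Schilder's theorem* [19]. The paths $s\mapsto W_{s/q}$, $0\le s\le t$, obey a large-deviation principle with speed $q$ and rate $I_t(w)=\frac14\int_0^t|\dot w|^2ds$. The sublevel sets of $I_t$ are compact.

3. *Moment formulas* [20]. The mean number of particles at time $t$ whose ancestral path lies in a set $G$ is $\mathbb E\{e^{qA_t};G\}$. The population size $N_t$ satisfies
$$
\mathbb E_y\{N_t(N_t-1)\}=2\,\mathbb E_y\int_0^te^{qA_s}(\mathbb E_{X_s}N_{t-s})^2\,q\,dA_s\le2\bigl(\sup_z\mathbb E_ze^{qA_t}\bigr)^3.
$$

4. *Heat kernel bound* [21]. The Neumann heat kernel satisfies $p_t(z,z')\ge ct^{-d/2}$ for $t\le1$ and $|z-z'|\le4\sqrt t$.

### 1. Local time

Take a smooth function $\rho\ge0$ with $\rho=0$ and $\partial_n\rho=-1$ on $\partial\Omega$. For $\lambda\ge1$, the function $f=1+e^{-2\lambda\rho}$ satisfies $1\le f\le2$, $\Delta f\le C\lambda^2f$, and $\partial_nf=\lambda f$ on $\partial\Omega$. Thus $e^{\lambda\Lambda_t-C\lambda^2t}f(X_t)$ is a supermartingale, and
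$$
\mathbb E_ye^{\lambda\Lambda_t}\le2e^{C\lambda^2t}. \tag{A1}
$$
Taking $\lambda=t^{-1/2}$ and using Eq. (1), we obtain for $t\le1$
$$
\mathbb E_y\Lambda_t^2+\mathbb E_y\sup_{s\le t}|X_s-y|^2\le Ct. \tag{A2}
$$

### 2. First splitting

For each $\eta>0$, there is a $K$ such that, for all large $q$ and all $y\in\bar\Gamma_c$,
$$
\mathbb P_y\{\tau_c\le K/q^2,\ |X_{\tau_c}-y|\le K/q\}\ge1-\eta. \tag{A3}
$$

To prove this, let $q^{-2}\le t\le1$ and $|z-y|\le\sqrt t$. The area of $\Gamma_c\cap B(y,\sqrt t)$ is at least $ct^{(d-1)/2}$. Fact 4 then gives
$$
\mathbb E_zA_{t/2}=\int_0^{t/2}ds\int_{\Gamma_c}dz'\,p_s(z,z')\ge c\sqrt t.
$$
By Eq. (A2) and the Paley–Zygmund inequality, $A_{t/2}\ge c\sqrt t/2$ with probability bounded below. Since $q\sqrt t\ge1$, a particle started at $z$ splits before $t/2$ with probability at least some $c_0>0$.

Now set $t_j=\lambda^{2j}/q^2$, with $\lambda\ge2$. Equation (A2) bounds the probability of $|X_{t_j}-y|>\sqrt{t_{j+1}}$ by $C\lambda^{-2}$. The Markov property at $t_j$ gives
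$$
\mathbb P_y\{\tau_c>t_{j+1}\}\le(1-c_0)\,\mathbb P_y\{\tau_c>t_j\}+C\lambda^{-2}.
$$
Hence $\mathbb P_y\{\tau_c>t_j\}\le\eta/2$ for suitable fixed $j$ and $\lambda$. Equation (A2) controls the displacement up to $t_j$, and Eq. (A3) follows.

## Appendix B: Optimal timing along a curve

Let $\mathcal E^\circ$ denote the balance (6) with $\Gamma_c$ in place of $\bar\Gamma_c$.

### 1. No admissible path is faster than $\ell$

*If an absolutely continuous path $g$ goes from $x$ to $\bar\Gamma_a$ in time $t$, with $\mathcal E\ge0$ throughout, then $t\ge\ell(x)$.*

Let $\gamma$ be the curve traced by $g$, let $l(s)$ be the arc length, and put $v=|\dot g|$. For a nondecreasing $\theta$, the function $\mu(s)=\cos^2\theta(l(s))$ is positive and nonincreasing. Integration by parts gives $\int\mu\,d\mathcal E\ge0$. Therefore
$$
t\ge\int_0^t\Bigl(1-\mu\chi+\frac{\mu v^2}{4}\Bigr)ds\ge\int_0^t\sqrt{\mu(1-\mu\chi)}\;v\,ds.
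$$
The last expression is the integral in Eq. (3), so $t\ge\mathcal F[\gamma]\ge\ell(x)$.

### 2. The time $\ell$ can be approached

*Let $x\in\bar\Gamma_c$, $t>\ell(x)$ and $\delta>0$. There is a Lipschitz path of duration less than $t$ from $x$ to a point of $\Gamma_a$, with $\mathcal E^\circ\ge-\delta$ throughout.*

Choose a curve $\gamma$ with $\mathcal F[\gamma]<t$, and cut it into finitely many arcs of length at most $\delta/2$. For a group of consecutive arcs, let $a$ and $b$ be its lengths on and off $\bar\Gamma_c$. The first block is the longest initial group that maximizes $b/a\in[0,\infty]$. Subsequent blocks are chosen in the same way from the remaining arcs.

The ratios $b_j/a_j$ of successive blocks decrease. The angles $\theta_j\in[0,\pi/4]$ defined by
$$
a_j\cos2\theta_j=b_j\sin\theta_j
$$
therefore increase.

If $a_j>0$, traverse block $j$ with speed $2\tan\theta_j$ on $\bar\Gamma_c$ and speed $2/\cos\theta_j$ elsewhere. An initial group $(a,b)$ of this block changes the balance by
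$$
\frac{a\cos2\theta_j-b\sin\theta_j}{\sin2\theta_j}\ge0,
$$
because $b/a\le b_j/a_j$. The duration of the block is
$$
\tfrac12a_j\cot\theta_j+\tfrac12b_j\cos\theta_j=\cos\theta_j\,(a_j\sin\theta_j+b_j). \tag{B1}
$$

The case $a_j=0$ can occur only for $j=1$, and then $\theta_1=0$. In this case, wait at $x$ for a time $b_1/2$ and then move with speed 2. The balance stays nonnegative, and the duration is $b_1$, which again equals the right-hand side of Eq. (B1).

Summing over the blocks, the total duration is the integral in Eq. (3) for a nondecreasing step function $\theta$. It is thus at most $\mathcal F[\gamma]<t$. The balance is nonnegative at all cut points. It decreases by at most $1/\sqrt2$ per unit length, so $\mathcal E\ge-\delta/2$ everywhere.

It remains to pass from closed to open sets. Take a smooth vector field on $\bar\Omega$ that is tangent to $\partial\Omega$ and points strictly into $\Gamma_c$ along its edge. Its flow for a short time $\epsilon$ maps $\bar\Gamma_c$ into $\Gamma_c$, moves points by $O(\epsilon)$, and multiplies speeds by $1+O(\epsilon)$. Apply this flow to the path. Then join the two ends to $x$ and to a point of $\Gamma_a$ by unit-speed arcs of length $O(\epsilon)$. The duration grows by $O(\epsilon)$, and $\mathcal E^\circ\ge-\delta/2-O(\epsilon)$. A small $\epsilon$ gives the claim.

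## Appendix C: Proof of Eq. (5)

Since $\bar\Gamma_c$ is compact and $\ell$ is continuous, it suffices to consider starting points $y\to x\in\bar\Gamma_c$. We show that $u(t/q|y)=1-S(t/q|y)$ tends to 0 for $t<\ell(x)$ and to 1 for $t>\ell(x)$. Paths are parametrized by the rescaled time of Fact 2.

### 1. No early reaction

Fix $t<\ell(x)$. Let $w$ be a driving path with $I_t(w)<\infty$, and let $g$ be its reflected path from $x$. Denote by $\bar A_s$ its local time on $\bar\Gamma_c$. We have $\dot w=\dot g+n\dot\Lambda$, and $\dot g\perp n$ at almost every time spent on the boundary. Since $\dot\Lambda-\dot\Lambda^2/4\le1$, it follows that
$$
\bar A_s-I_s(w)\le\mathcal E(s). \tag{C1}
$$
There are two cases.

- The path $g$ avoids $\bar\Gamma_a$ up to time $t$. By Fact 1, this remains true for all driving paths near $w$ and all starting points near $x$.
- The path $g$ meets $\bar\Gamma_a$. By Appendix B1 and Eq. (C1), $\bar A_s<I_s(w)$ for some $s\le t$. By semicontinuity, there is a closed ball around $w$ in $C[0,s]$ on which $\sup\bar A_s<\inf I_s$. The supremum may include starting points near $x$. By Facts 2 and 3, the mean number of particles at time $s$ whose driving path lies in this ball tends to zero.

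Cover the compact set $\{I_t\le M\}$ by the interiors of finitely many such neighborhoods. The remaining set $G$ is closed, and $I_t>M$ on it. By the Cauchy–Schwarz inequality and Eq. (A1), the mean number of particles with a driving path in $G$ is at most
$$
\bigl(\mathbb E_ye^{2q\Lambda_{t/q}}\bigr)^{1/2}\,\mathbb P\{G\}^{1/2}\le e^{q(2Ct-M/2+o(1))}.
$$
This tends to zero for large $M$. With probability tending to one, no particle therefore meets $\bar\Gamma_a$ before the time $t/q$.

### 2. The reaction probability is not exponentially small

Define
$$
\psi(s,z)=\liminf_{q\to\infty,\ y\to z}\ q^{-1}\ln u(s/q|y)\le0.
$$

First, $\psi(s,z)=0$ for $z\in\Gamma_a$ and $s>0$. Indeed, the driving path $w(s')=\beta s'n(z)$ keeps the particle at $z$ and produces a local time $\beta s$ at the cost $\beta^2s/4$. For nearby driving paths and starting points, a reaction occurs with probability at least $1-e^{-q_a\beta s/2}$. Fact 2 gives $\psi(s,z)\ge-\beta^2s/4$, and we let $\beta\to0$.

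Next, let $g$ go from $z$ to $z'$ in time $h$, with speed at most $v$, and let $\Delta=\mathcal E^\circ(h)$. We claim that
$$
\psi(s+h,z)\ge\Delta+\min\{\psi(s,z'),\,-C_vh\}, \tag{C2}
$$
where $C_v=3C+v^2/4$ and $C$ is the constant in Eq. (A1).

The path $g$ is the reflection of
$$
w=g-z+2\int\mathbb 1_{\Gamma_c}(g)\,n(g)\,ds',
$$
and for this driving path $A_h-I_h(w)=\Delta$. Let $N$ be the number of particles in a fixed ball around $z'$ at the time $h/q$. Facts 1–3 and Eq. (A1) give, as $q\to\infty$ and $y\to z$,
$$
\mathbb E_yN\ge e^{q(\Delta-o(1))},\qquad \mathbb E_y\{N(N-1)\}\le16\,e^{3Cqh}.
$$
Take any $\beta>\max\{-\psi(s,z'),C_vh\}$ and set $\epsilon=e^{-q\beta}$. If the ball is small enough, then $u(s/q|\cdot)\ge\epsilon$ on it for large $q$. The branching property gives
$$
u\bigl((s+h)/q\,\big|\,y\bigr)\ge\mathbb E_y\{1-(1-\epsilon)^N\}\ge\epsilon\,\mathbb E_yN-\tfrac12\epsilon^2\,\mathbb E_y\{N(N-1)\}.
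$$
The last term is negligible, because $3Ch-\beta<-v^2h/4\le\Delta$. This proves Eq. (C2).

Now let $x\in\bar\Gamma_c$ and $t>\ell(x)$. Take the path of Appendix B2, divide it into steps of duration $h$, and apply Eq. (C2) backwards from the target. We obtain
$$
\psi(t,x)\ge\min_s\mathcal E^\circ(s)-C_vh\ge-\delta-C_vh.
$$
Letting $h\to0$ and then $\delta\to0$ shows that $\psi(t,x)=0$.

### 3. The reaction probability tends to one

Keep $t>\ell(x)$, and choose $r>0$ such that $\ell<t$ on $\bar\Gamma_c\cap\bar B(x,r)$. Fix $\eta<1/3$ and the corresponding $K$ from Eq. (A3). Define
$$
m_j=\inf\bigl\{u(t/q+jK/q^2\,|\,y):\ y\in\bar\Gamma_c,\ |y-x|\le r-jK/q\bigr\}.
$$
The previous step and compactness give $m_0\ge e^{-o(q)}$. Conditioning on the first splitting and using Eq. (A3), we find
$$
m_{j+1}\ge(1-\eta)\bigl[1-(1-m_j)^2\bigr]\ge(1+\eta)\min\{m_j,\,1-3\eta\}.
$$
Hence $m_j\ge1-3\eta$ for some $j=o(q)$. These steps add only $o(1/q)$ to the time and reduce the radius by $o(1)$. Since $t>\ell(x)$ and $\eta$ are arbitrary, Eq. (5) is proved.
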